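\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Non-singular solutions]{A short proof of the classification of
non-singular solutions to the normalized Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fang, Zhang and Zhang that a
non-singular solution to the normalized Ricci flow on a closed manifold either
collapses or subconverges to a shrinking soliton or an Einstein metric. The
proof rests on one Riccati inequality, satisfied both by the minimum of the
scalar curvature and by Perelman's $\mathcal F$-functional. It needs neither
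the $\mathcal W$-entropy nor any minimizer, and it derives the non-collapsing
estimate it uses. The Hitchin--Thorpe type inequality in dimension $4$ follows
in a few lines. In a separate last section we show that the alternatives
exclude one another even along different sequences of times.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\ge3$. We study the
normalized Ricci flow
\begin{equation}\label{flow}
\frac{\partial}{\partial t}g=-2\Ric+\frac{2r}{n}g,
\end{equation}
where $r=r(t)$ is the mean value of the scalar curvature $R$. The flow preserves
the volume, which we scale to be $1$. A solution is \emph{non-singular} if it
is defined for $0\le t<\infty$ and its curvature tensor is bounded
independently of $t$. It \emph{collapses} if
$\max_x\operatorname{inj}(x,g(t_k))\to0$ for some sequence $t_k\to\infty$.

Hamilton \cite{H} described the non-singular solutions in dimension $3$, and
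Fang, Zhang and Zhang \cite[Theorem 1.1]{FZZ} extended the description to all
dimensions. Our purpose is to give a short proof of their theorem. We state it
in a form in which the outcome is governed by the sign of the number
$$\rho=\liminf_{T\to\infty}\frac1T\int_0^Tr(t)\,dt .$$

\begin{theorem}\label{main}
A non-singular solution to \eqref{flow} has one of the following properties:
\begin{itemize}
\item[(1.1.1)] it collapses;
\item[(1.1.2)] it subconverges to a shrinking gradient Ricci soliton on $M$;
\item[(1.1.3)] it subconverges to a Ricci flat metric on $M$;
\item[(1.1.4)] it subconverges to a negative Einstein metric on $M$;
\item[(1.1.5)] it subconverges, with suitable base points, to a complete
non-compact negative Einstein manifold of finite volume.
\end{itemize}
More precisely, if $\rho>0$, then the solution does not collapse and
{\rm(1.1.2)} holds. If $\rho\le0$ and the solution does not collapse, then
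{\rm(1.1.3)} holds when $\rho=0$, and {\rm(1.1.4)} or {\rm(1.1.5)} holds when
$\rho<0$.
\end{theorem}

Here subconvergence means that, for some $t_k\to\infty$, the solutions
$g(t_k+t)$ converge smoothly modulo diffeomorphisms on compact subsets of
space-time, as in \cite{H1}.

The proof in \cite{FZZ} treats three regimes, two of which are divided further.
It uses Perelman's functionals $\lambda$, $\mu$ and $\nu$, the existence of
their minimizers, the continuity of $\nu$, the no local collapsing theorem and
the strong maximum principle. Sesum's earlier work \cite{S} on shrinking limits
also relies on minimizers of the $\mathcal W$-entropy. We use instead the
inequality
$$y'\ge\frac2n\,y\,(y-r)$$
twice. When $\rho>0$ we take for $y$ Perelman's functional $F$ along a solution
of the conjugate heat equation. The inequality then says that $Fe^{-2N/n}$ is
non-decreasing, where $N$ is the Nash entropy, and this one fact gives the
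non-collapsing, the soliton equation and the sign of the soliton. When
$\rho\le0$ we take $y=\min R$. Averaging in time then handles the Ricci flat
and the negative limits together.

The ingredients have the following origins. The formula for $F'$ and the test
function used for non-collapsing are Perelman's \cite{P}. Up to a constant
factor, $Fe^{-2N/n}$ is the time derivative of the Shannon entropy power along
the unnormalized flow, which was studied by Li and Li \cite{LL}; when $F>0$ its
logarithm is, up to constants, the minimum of $\mathcal W$ over the scale
parameter. Conjugate heat solutions with constant final data were used by
Feldman, Ilmanen and Ni \cite{FIN}. The case $\rho\le0$ condenses computations
from \cite[\S\S6--7]{H} and \cite[Lemmas 2.7 and 3.1]{FZZ}.

In dimension $4$ the same estimate gives \cite[Theorem 1.2]{FZZ}, without its
alternative involving $F$-structures. A closely related inequality, for
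manifolds with non-positive Yamabe invariant, is due to Zhang and Zhang
\cite{ZZ}.

\begin{theorem}\label{four}
Suppose that a closed oriented $4$-manifold $M$ carries a non-singular solution
to \eqref{flow}. Then either $M$ admits a shrinking Ricci soliton, or its Euler
characteristic and signature satisfy
$$2\chi(M)-3|\tau(M)|\ge\frac{\rho^2}{96\pi^2}.$$
\end{theorem}

\begin{corollary}[\cite{FZZ}]\label{euler}
A closed $4$-manifold with $\chi(M)<0$ carries no non-singular solution.
\end{corollary}

The statement in \cite{FZZ} also says that \emph{only} one of the five
alternatives occurs. Read literally, this is more than a division into cases,
since two alternatives might be realized along different sequences of times.
The proof in \cite{FZZ} does not address that possibility. To cover the literal
statement as well, we prove the following complement.

\begin{theorem}\label{only}
No non-singular solution has two of the properties {\rm(1.1.1)--(1.1.5)}.
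\end{theorem}

This complement needs two deeper published results, the \L ojasiewicz--Simon
inequality and Fukaya's local description of collapsing. Nothing else in the
paper depends on it or on them.

The paper is arranged as follows. Section 2 contains the whole proof of Theorem
\ref{main}. Theorem \ref{four} and Corollary \ref{euler} are deduced in Section
3, and Theorem \ref{only} is proved in Section 4.

\section{Proof of Theorem \ref{main}}

Fix a non-singular solution and a constant $K>0$ with $|R|\le K$. Positive
constants $c,C$ may depend on the solution, but not on time.

By Shi's estimates \cite{Sh}, each covariant derivative of the curvature is
bounded for $t\ge1$. We use Hamilton's compactness theorem \cite{H1} in the
following form. If $t_k\to\infty$ and $\operatorname{inj}(p_k,g(t_k))\ge c$,
then a subsequence of $(M,g(t_k+t),p_k)$ converges to a complete solution
$(M_\infty,g_\infty(t))$, $t\in\mathbb R$, of \eqref{flow} with $r$ replaced by
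$r_\infty(t)=\lim r(t_k+t)$. The limit has volume at most $1$, and if it is
compact then $M_\infty=M$.

Let $u=e^{-f}$ be a positive solution of the conjugate heat equation
\begin{equation}\label{heat}
\partial_tu=-\Delta u+(R-r)u,\qquad\int_Mu\,dv=1 .
\end{equation}
It can be solved backwards from any smooth positive data of integral $1$, and
the integral is preserved because $\partial_t\,dv=(r-R)\,dv$. Put
\begin{gather*}
N=\int_Mu\log u\,dv,\qquad F=\int_M(R+|\nabla f|^2)\,u\,dv,\qquad
\Phi=Fe^{-2N/n},\\
D=\int_M\Big|\Ric+\nabla^2f-\frac Fng\Big|^2u\,dv .
\end{gather*}
Since the volume is $1$, Jensen's inequality gives $N\ge0$. The next lemma is a
rewriting of Perelman's formula; we check it at the end of the section.

\begin{lemma}\label{mono}
We have
$$N'=F-r,\qquad F'=\frac2nF(F-r)+2D,\qquad\Phi'=2De^{-2N/n}\ge0 .$$
\end{lemma}

We begin with the case of positive $\rho$.

\begin{proposition}\label{pos}
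Let $\rho>0$. Then the injectivity radius of $g(t)$ is bounded below, its
diameter is bounded above, and $r(t)\ge c$ for large $t$. Every sequence
$t_k\to\infty$ has a subsequence along which $g(t_k+t)$ converges to a
shrinking gradient soliton on $M$.
\end{proposition}

The proof depends on the following estimate, whose constants are independent of
$u$ and $T$.

\begin{lemma}\label{key}
Let $A\ge K$, and let $u$ solve \eqref{heat} on $[0,T]$ with $F(T)\le A$.
\begin{itemize}
\item[(a)] $|F|\le A$ on $[0,T]$, and $N(t_0)\le C(A,t_0)$ for each
$t_0\in[0,T]$.
\item[(b)] If $\rho>0$, there are $c_A,T_A>0$ such that $\Phi(t)\ge c_A$
whenever $T_A\le t\le T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Clearly $F\ge-K$. Wherever $F>A$ we have $F'>0$ by Lemma \ref{mono}, so $F$
could not return to a value $F(T)\le A$. Thus $F\le A$, and
$4\int|\nabla\sqrt u|^2dv\le A+K$. The Sobolev inequality of the fixed metric
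$g(t_0)$ now bounds $u(t_0)$ in $L^{n/(n-2)}$, and hence bounds $N(t_0)$.

(b) Let $\kappa=\rho/4$, so that $\int_0^tr\ge2\kappa t-C$ for all $t\ge0$. As
long as $F$ has stayed below $\kappa$,
$$0\le N(t)=N(0)+\int_0^t(F-r)\le C_A-\kappa t .$$
Put $T_A=C_A/\kappa+1$. If $T\ge T_A$, there is therefore a first time
$t_1\le T_A$ with $F(t_1)\ge\kappa$, and $N(t_1)\le C_A$. From then on
$\Phi\ge\Phi(t_1)\ge\kappa e^{-2C_A/n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pos}]
Fix $x\in M$ and a large time $T$. Let $w$ be the positive multiple of
$\max\{1-d_{g(T)}(x,\cdot),0\}$ with $\int w^2dv=1$. By the Bishop--Gromov
inequality,
$$\int_M|\nabla w|^2dv\le\frac{4\Vol B(x,1)}{\Vol B(x,1/2)}\le C .$$
So $\int(4|\nabla w|^2+Rw^2)\,dv<A$ for some $A\ge K$ independent of $x$ and
$T$. Approximate $w$, uniformly and in $H^1$, by smooth positive functions of
unit $L^2$ norm, and use their squares as final data $u(T)$. Lemma \ref{key}
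gives $c_A\le Ae^{-2N(T)/n}$. Passing to the limit and using Jensen's
inequality on $B(x,1)$, we obtain
$$-\log\Vol B(x,1)\le\int_Mw^2\log w^2\,dv\le\frac n2\log\frac A{c_A}.$$
Thus unit balls have volume bounded below. This bounds the diameter, because
the total volume is $1$. Together with the curvature bound, it also bounds the
injectivity radius from below \cite{CGT}.

Next let $u_T$ solve \eqref{heat} with $u_T(T)\equiv1$. For this solution
$F(T)=\Phi(T)=r(T)$, so Lemma \ref{key} gives $r(T)\ge c_K$ for $T\ge T_K$. As
the geometry is uniformly bounded, the parabolic Harnack inequality gives
$$\max u_T(t+1)\le C\min u_T(t),\qquad1\le t\le T-2 .$$
Since $\min u_T\le1\le\max u_T$ at all times, $C^{-1}\le u_T\le C$ on
$[2,T-2]$, and interior estimates bound all derivatives of $u_T$ on $[3,T-3]$.
Letting $T\to\infty$ along a subsequence, we get a solution $u$ on $[3,\infty)$
with the same bounds. For this solution $N$ and $\Phi$ are bounded, so Lemma
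\ref{mono} yields
$$\int_3^\infty D\,dt<\infty .$$

Given $t_k\to\infty$, pass to a subsequence along which $g(t_k+t)$ and
$u(t_k+t)$ converge on $M$. In the limit $D\equiv0$, that is,
$$\Ric(g_\infty)+\nabla^2f_\infty=\frac{F_\infty(t)}n\,g_\infty .$$
Integrating the trace gives $F_\infty=r_\infty\ge c_K>0$. Hence
$\partial_tg_\infty=\mathcal L_{\nabla f_\infty}g_\infty$, and $g_\infty(t)$ is
a shrinking gradient soliton.
\end{proof}

We turn to the remaining case.

\begin{proposition}\label{nonpos}
If $\rho\le0$ and the solution does not collapse, then it subconverges to a
stationary solution with $\Ric=\frac\rho ng$. If $\rho=0$, the limit manifold
is $M$.
\end{proposition}

To prove this, set
$$a(t)=\max\{0,-\min_MR(\cdot,t)\},\qquad
Q(t)=\int_M\Big|\Ric+\frac ang\Big|^2dv .$$
Note that $0\le R+a\le2K$ and $0\le r+a\le\sqrt{nQ}$.

\begin{lemma}\label{avg}
If $\rho\le0$, then $a(t)\to-\rho$ and
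$\liminf_{T\to\infty}\frac1T\int_0^TQ\,dt=0$. If $\rho<0$, then
$\int_0^\infty Q\,dt<\infty$.
\end{lemma}

\begin{proof}
Write $\Ric^\circ$ for the trace-free Ricci tensor. The scalar curvature
satisfies
\begin{equation}\label{scal}
\partial_tR=\Delta R+2|\Ric^\circ|^2+\frac2nR(R-r).
\end{equation}
By the maximum principle, the locally Lipschitz function $a$ satisfies
$a'\le-\frac2na(r+a)\le0$ almost everywhere. So $a$ decreases to a limit
$a_\infty\ge0$, and
$$a_\infty\int_0^\infty(r+a)\,dt\le\frac n2\,a(0).$$
Now $\liminf\frac1T\int_0^T(r+a)\,dt=\rho+a_\infty$ is non-negative. It
vanishes if $a_\infty>0$, by the last inequality. It also vanishes if
$a_\infty=0$, because $\rho\le0$. Hence $a_\infty=-\rho$, and $r+a$ is
integrable when $\rho<0$.

Integrating \eqref{scal} over $M$ gives
$r'=2\int|\Ric^\circ|^2dv-\frac{n-2}n\int(R-r)^2dv$. Since
$\int(R-r)^2dv\le\int(R+a)^2dv$, it follows that
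\begin{align*}
Q&=\int_M|\Ric^\circ|^2dv+\frac1n\int_M(R+a)^2dv\\
&\le\frac{r'}2+\frac12\int_M(R+a)^2dv\le\frac{r'}2+K(r+a).
\end{align*}
Therefore $\int_0^TQ\,dt\le K+K\int_0^T(r+a)\,dt$, which proves both claims
about $Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonpos}]
By Lemma \ref{avg} there are times $t_k\ge k$ with
$\int_{t_k-k}^{t_k+k}Q\,dt\le1/k$; otherwise the time averages of $Q$ would
have lower limit at least $1/(2k^2)$ for some $k$. As the solution does not
collapse, we can choose base points and pass to a limit of $g(t_k+t)$. Since
$a\to-\rho$, the limit satisfies $\Ric=\frac\rho ng_\infty$ and $r_\infty=\rho$
at all times, so it is stationary. A complete non-compact manifold with
$\Ric\ge0$ has infinite volume, by the theorem of Calabi and Yau \cite{Y}. So
the limit is compact when $\rho=0$.
\end{proof}

Propositions \ref{pos} and \ref{nonpos} together give Theorem \ref{main}. It
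remains to check the formulas we started from.

\begin{proof}[Proof of Lemma \ref{mono}]
Since $\partial_t(u\,dv)=-\Delta u\,dv$, an integration by parts gives
$N'=F-r$. Along the unnormalized flow, Perelman's formula \cite[\S1]{P} reads
$F'=2\int|\Ric+\nabla^2f|^2u\,dv$. Rescaling to \eqref{flow} adds the term
$-\frac{2r}nF$. Finally $\int(R+\Delta f)\,u\,dv=F$, so
$\int|\Ric+\nabla^2f|^2u\,dv=D+F^2/n$. This is the formula for $F'$, and the
formula for $\Phi'$ follows.
\end{proof}

\section{The four-dimensional case}

\begin{proof}[Proof of Theorem \ref{four}]
If $\rho>0$, Proposition \ref{pos} provides the soliton. If $\rho\le0$, Lemma
\ref{avg} provides times $t_k\to\infty$ with $Q(t_k)\to0$, and hence
$r(t_k)\to\rho$. The Gauss--Bonnet and signature formulas \cite{B} give, at
every time,
\begin{align*}
2\chi(M)\pm3\tau(M)&=\frac1{4\pi^2}\int_M\Big(2|W^\pm|^2+\frac{R^2}{24}
-\frac{|\Ric^\circ|^2}2\Big)dv\\
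&\ge\frac{r^2}{96\pi^2}-\frac Q{8\pi^2}.
\end{align*}
Put $t=t_k$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{euler}]
Passing to a double cover, we may assume that $M$ is oriented. A closed
shrinking soliton has finite fundamental group \cite{FG}, so in that case
$b_1=b_3=0$ and $\chi(M)\ge2$. Otherwise $\chi(M)\ge0$ by Theorem \ref{four}.
\end{proof}

\section{Proof of Theorem \ref{only}}

By Shi's estimates, $Q$ is Lipschitz on $[1,\infty)$. So Lemma \ref{avg} shows
that
\begin{equation}\label{neg}
Q(t)\to0\quad\text{and}\quad r(t)\to\rho\qquad\text{if }\rho<0 .
\end{equation}
Let $\lambda(g)$ denote the infimum of $F$ over all positive $u$ of integral
$1$.

\begin{lemma}\label{lam}
If $\rho\le0$, then $\lambda(g(t))\le0$ for all $t$.
\end{lemma}

\begin{proof}
Suppose $\lambda(g(t_0))>0$. For $T>t_0$, Lemmas \ref{mono} and \ref{key}(a),
applied to $u_T$, give
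$r(T)=\Phi(T)\ge\Phi(t_0)\ge\lambda(g(t_0))e^{-2C/n}$ with $C$ independent of
$T$. Hence $\rho>0$.
\end{proof}

Next we recall the \L ojasiewicz--Simon inequality. Let $\hat h$ be a metric on
$M$ with $\Ric=-\epsilon\hat h$, where $\epsilon\in\{0,1\}$, and put
$$E(h)=\inf\Big\{\int_M\Big(\frac{R+|\nabla f|^2}2-\epsilon f\Big)e^{-f}dv\ :\
\int_Me^{-f}dv=1\Big\}.$$
The infimum is attained by a unique smooth function $f_h$. Write
$S=\Ric+\epsilon h+\nabla^2f_h$, and let $\|S\|$ be its norm in
$L^2(e^{-f_h}dv)$. Along the flow $\partial_sh=-2(\Ric+\epsilon h)$ one has
$dE/ds=\|S\|^2$. On a small $C^3$ ball $U$ about $\hat h$, the functional $E$
is continuous, $f_h$ is bounded in $C^{2,\alpha}$, and
\begin{equation}\label{loj}
|E(h)-E(\hat h)|^\sigma\le C\|S\|\qquad\text{for some }\sigma\in(0,1).
\end{equation}
This is due to Haslhofer and M\"uller \cite{HM} for $\epsilon=0$ and to
Kr\"oncke \cite{Kr} for $\epsilon=1$. The next proof follows their stability
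argument.

\begin{proposition}\label{trap}
Let $\rho\le0$. Suppose that, for some $t_k\to\infty$, the metrics $g(t_k)$
converge modulo diffeomorphisms to a metric $\hat g$ on $M$ with
$\Ric=\frac\rho n\hat g$. Then the injectivity radius of $g(t)$ is bounded
below and its diameter is bounded above.
\end{proposition}

\begin{proof}
Let $\psi>0$ solve $\psi'=-2\psi(\epsilon\psi+r/n)$, and put $h=\psi g$ and
$ds=\psi\,dt$. Then $\partial_sh=-2(\Ric+\epsilon h)$.

If $\rho=0$, take $\epsilon=0$, $\psi(t_k)=1$ and $\hat h=\hat g$. Then
$E(h)\le0=E(\hat h)$ by Lemma \ref{lam}. If $\rho<0$, take $\epsilon=1$,
$\psi(0)=1$ and $\hat h=|\rho|\hat g/n$. Then $\psi\to|\rho|/n$ by \eqref{neg},
so $E(h)$ increases to $E(\hat h)$. In both cases $y=E(\hat h)-E(h)\ge0$.
Moreover, after a diffeomorphism, the value of $h$ at $t=t_k$ tends to $\hat h$
as $k\to\infty$.

Starting at $t=t_k$, pull $h$ back by the flow of $-\nabla f_h$, so that
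$\partial_sh=-2S$. While $h\in U$, the factor $\psi=\Vol(h)^{2/n}$ is bounded
above and below. Shi's estimates and elliptic regularity for $f_h$ then bound
all covariant derivatives of $S$, and interpolation gives
$\|S\|_{C^3}\le C_\eta\|S\|^{1-\eta}$ for every $\eta\in(0,1)$. Choose $\eta$
with $\beta=1-\sigma(1+\eta)>0$. By \eqref{loj}, while $y>0$,
$$-\frac d{ds}y^\beta=\beta y^{-\sigma(1+\eta)}\|S\|^2\ge c\|S\|^{1-\eta}
\ge c\|\partial_sh\|_{C^3}.$$
If $y$ reaches $0$, then $S=0$ from then on. So the $C^3$ length of the path is
at most $Cy^\beta|_{t=t_k}$, which tends to $0$. For large $k$ the path
therefore never leaves $U$, and the proposition follows.
\end{proof}

The last point is to rule out collapsing when $\rho<0$. We use Bochner's
formula for local Killing fields, as Rong \cite{R} did under a diameter bound.
In place of that bound we average over the base point, an idea taken from the
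theory of Benjamini--Schramm limits; compare \cite{AB,Ge}.

\begin{proposition}\label{nocollapse}
If $\rho<0$, the solution does not collapse.
\end{proposition}

\begin{proof}
Suppose that it collapses along $t_k$. Fix a ball $B\subset\mathbb R^n$ about
$0$, small in terms of the curvature bound. An orthonormal frame $p$ of
$g(t_k)$ defines a local diffeomorphism $\exp_p:B\to M$. Let
$h_p=\exp_p^*g(t_k)$, and let $\Gamma_p$ be the set of frames over $B$ that
$\exp_p$ sends to $p$. Near the standard frame $o$ at $0$, this set is the
orbit of $o$ under the local deck transformations of $\exp_p$. The pairs
$\omega_k(p)=(h_p,\Gamma_p)$ lie in a compact metrizable space, with smooth
convergence of metrics and Hausdorff convergence of closed sets, both on
compact subsets.

We use the following theorem of Fukaya \cite{F}; see also \cite[\S2]{Gl}. If
$\omega_k(p_k)\to(h,\Gamma)$ and the injectivity radii tend to $0$, then the
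deck transformations converge to a local Lie group of isometries of $h$, whose
Lie algebra $\mathfrak n$ is nilpotent and non-zero. Near $o$, the orbit of $o$
is $\Gamma$. We regard $\mathfrak n$ as an algebra of Killing fields on a fixed
smaller ball. It is determined by $h$ and the tangent space $T_o\Gamma$, so it
is a Borel function of $(h,\Gamma)$.

\emph{Step 1: averaging.} Choose $p$ at random with respect to the natural
probability measure on the frame bundle of $g(t_k)$. After passing to a
subsequence, the laws of $\omega_k(p)$ converge to a probability measure $\mu$.
By \eqref{neg}, $\Ric(h)=\frac\rho nh$ at $0$ for $\mu$-almost every
$(h,\Gamma)$.

For small $v\in\mathbb R^n$, let $\theta_vp$ be the parallel transport of $p$
along $\exp_p(sv)$, $0\le s\le1$. The map $\theta_v$ preserves the measure on
the frame bundle. So any subsequential limit of the laws of
$(\omega_k(p),\omega_k(\theta_vp))$ has both marginals equal to $\mu$. The
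charts $\exp_p$ and $\exp_{\theta_vp}$ differ by an isometry that conjugates
the deck transformations near the identity. Hence, for a pair in the support of
this limit, the germ of $(h',\mathfrak n')$ at $o$ is isomorphic to the germ of
$(h,\mathfrak n)$ at $\theta_vo$. Thus, for every bounded Borel function $\phi$
of isomorphism classes of framed germs,
\begin{equation}\label{inv}
\int\phi(h,\mathfrak n,\theta_vo)\,d\mu=\int\phi(h,\mathfrak n,o)\,d\mu .
\end{equation}

\emph{Step 2: a vector field.} Let $X_1,\dots,X_m$ be a basis of the center
$\mathfrak z$ of $\mathfrak n$; here $m\ge1$. Put
$G_{ij}=\langle X_i,X_j\rangle$ and
$$V=\det(G_{ij}),\qquad
\hat V=\det\big(G_{ij}+\langle\nabla X_i,\nabla X_j\rangle\big)>0 .$$
A change of basis multiplies $V$ and $\hat V$ by the same constant. Since
$\nabla^2X=\operatorname{Rm}*X$ for a Killing field, a basis that is
orthonormal for the second matrix at a given point shows that the first two
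derivatives of $V$ and $\hat V$ are bounded by $C\hat V$. So for $\eta>0$ the
field
$$Z=\frac{\nabla V}{V+\eta\hat V}$$
depends only on $(h,\mathfrak n)$ and satisfies $|Z|+|\nabla Z|\le C_\eta$. In
\eqref{inv}, let $\phi$ be the $i$-th component of $Z$, differentiate with
respect to $v_i$ at $v=0$, and sum over $i$. This gives
\begin{equation}\label{div}
\int\Div Z(0)\,d\mu=0 .
\end{equation}

\emph{Step 3: Bochner's formula.} Suppose $V(0)>0$, and take the $X_i$
orthonormal at $0$. They are commuting Killing fields, so
$\nabla G_{ij}=-2\nabla_{X_j}X_i$ and $X_lG_{ij}=0$. Thus the skew endomorphism
$\nabla X_i$ maps the span of the $X_j$ into its orthogonal complement, and
$|\nabla X_i|^2\ge2\sum_j|\nabla_{X_j}X_i|^2$ at $0$. Using
$\Delta G_{ii}=2|\nabla X_i|^2-2\Ric(X_i,X_i)$, we get almost surely
$$\Delta\log V=\sum_i\Delta G_{ii}-\sum_{i,j}|\nabla G_{ij}|^2
\ge-2\sum_i\Ric(X_i,X_i)\ge\frac{2|\rho|}n$$
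at $0$. Write $q=V/(V+\eta\hat V)$, so that $Z=q\nabla\log V$. Since
$|\nabla\log\hat V|\le C$,
\begin{align*}
\Div Z&=q\,\Delta\log V
+q(1-q)\langle\nabla\log V-\nabla\log\hat V,\nabla\log V\rangle\\
&\ge\frac{2|\rho|}nq-Cq(1-q),
\end{align*}
with $C$ independent of $\eta$. The last bound also holds if $V(0)=0$, because
then $q=0$ and $V$ has a minimum at $0$. Insert it in \eqref{div} and let
$\eta\to0$. By bounded convergence, $V(0)=0$ almost surely. By \eqref{inv},
almost surely $V$ vanishes on a countable dense subset of a neighborhood of
$0$, and hence on the whole neighborhood.

This is impossible. Choose a point $x$ of that neighborhood at which
$L=\{X(x):X\in\mathfrak z\}$ has maximal dimension. Since $V(x)=0$, some
non-zero $X\in\mathfrak z$ vanishes at $x$. As the rank is constant near $x$,
there are smooth functions $c_i$ with $\sum c_iX_i\equiv0$ near $x$ and
$\sum c_i(x)X_i=X$. Differentiating shows that $\nabla X(x)$ takes values in
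$L$. But $\nabla_{X_i}X=\nabla_XX_i=0$ at $x$, so by skew-symmetry
$\nabla X(x)$ also takes values in $L^\perp$. Hence $\nabla X(x)=0$, and so
$X=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{only}]
If $\rho>0$, the bounds in Proposition \ref{pos} exclude every alternative
except (1.1.2).

If $\rho=0$, then $a\to0$, so every limit has $R\ge0$. This excludes (1.1.4)
and (1.1.5). A limit on $M$ also has $\lambda\le0$ by Lemma \ref{lam}, which
forces $R\equiv0$. This excludes (1.1.2), since a closed shrinking soliton has
$r>0$. By Proposition \ref{trap}, (1.1.3) excludes (1.1.1).

If $\rho<0$, then by \eqref{neg} every limit satisfies $\Ric=\frac\rho ng$.
This excludes (1.1.2) and (1.1.3). Proposition \ref{nocollapse} excludes
(1.1.1), and by Proposition \ref{trap}, (1.1.4) excludes (1.1.5).
\end{proof}

\end{document}
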